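\documentclass{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\usepackage{hyperref}
\usepackage{enumerate}

\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VCSP}{\mathrm{VCSP}}
\newcommand{\MAXCSP}{\mathrm{MAXCSP}}
\newcommand{\MAXCUT}{\mathrm{MAXCUT}}
\newcommand{\BLP}{\mathrm{BLP}}
\newcommand{\Las}{\mathrm{Las}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}

\begin{document}

\title{An Elementary Proof of the Lasserre Dichotomy\\ for Finite-Valued CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

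\maketitle

\begin{abstract}
Dawar and Wang proved that every finite-valued constraint satisfaction
problem ($\VCSP$) is either solved exactly by its basic linear programming
relaxation, or needs linearly many levels of the Lasserre hierarchy. We give
a short and elementary proof of this theorem. A lifting argument turns any
gap of the linear relaxation into a quadratic form whose maximum over the
simplex is not attained at a vertex. The first-order conditions at the
maximum are linear equations, and we use them to encode Tseitin's
contradiction on an expander. The resulting instances have linear size.

The proof uses no logic, no polymorphisms and no earlier dichotomy theorem.
Beyond basic linear algebra, it assumes only that expander graphs exist.
\end{abstract}

\section{Introduction}\label{sec:intro}

A finite-valued constraint satisfaction problem asks for an assignment that
maximizes a weighted sum of functions taken from a fixed language $\Gamma$.
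Each instance can be written as a 0--1 linear program, and allowing fractional
values gives the \emph{basic linear programming relaxation} ($\BLP$). The
Lasserre hierarchy~\cite{Las01} strengthens this relaxation by a sequence of
semidefinite programs. For a program with $n$ variables, level $t$ has size
$n^{O(t)}$ and level $n$ is exact. Dawar and Wang~\cite{DW} showed that, for
exact solvability, there is nothing between the two ends of this range. If the
$\BLP$ fails on a single instance over $\Gamma$, then $\Omega(n)$ levels are
necessary.

The proofs of this theorem known to us all rest on a classification of
constraint languages. The one in~\cite{DW} begins with the dichotomy of
Thapper and \v{Z}ivn\'y~\cite{TZ16}, by which $\MAXCUT$ reduces to every
language that the $\BLP$ does not solve. It then carries a lower bound for
counting logic~\cite{ABD09} along a chain of definable
reductions~\cite{DW15}, and converts it into a Lasserre lower bound by
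expressing the ellipsoid method in fixed-point logic with counting
(see also~\cite{ADH15,AF}). A later proof by Thapper and
\v{Z}ivn\'y~\cite{TZ18} avoids logic and also covers functions with infinite
values. It uses the algebraic theory of bounded width to simulate linear
equations over an Abelian group, shows that cores and interpretations respect
Lasserre lower bounds, and invokes known bounds for linear
equations~\cite{Gri01,Sch08,Tul09}. Its hypothesis is a condition on
fractional polymorphisms, which must in turn be related to the $\BLP$. One can
also combine~\cite{TZ16} directly with gadget reductions from~\cite{Sch08},
but this still contains the whole of the finite-valued dichotomy.

The purpose of this paper is to show that no classification is needed. We
build the hard instances directly from one instance on which the $\BLP$ fails,
in three steps. First, repeated lifting of that instance yields an objective
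$g(a,b)$ on two blocks of variables for which drawing $a$ and $b$
independently from some distribution is better than every choice with $a=b$.
Secondly, we place $g$ on all pairs from a collection of blocks. This rewards
the collection for having an optimal empirical distribution, and optimality
forces a linear equation with integer terms. Such equations are enough to
encode a Tseitin system modulo a large constant. Thirdly, the usual
pseudo-expectation for that system gives a Lasserre solution whose value
exceeds the optimum. All three steps are proved in full.

The third step is not new. It is the argument of Grigoriev~\cite{Gri01} and
Schoenebeck~\cite{Sch08}, extended to larger moduli as in~\cite{Tul09},
applied to the modular Tseitin systems of~\cite{BGIP01}, and transported along
local maps as in~\cite{Tul09,TZ18}. The first two steps are, as far as we know,
new, but they have antecedents. Our description of rational $\BLP$ solutions by
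permutations is familiar from graph covers~\cite{VK05,RT} and
from~\cite{KTZ15}. The reduction to two blocks plays the part of Kolmogorov's
theorem~\cite{Kol13} that, for finite-valued languages, a binary symmetric
fractional polymorphism yields symmetric ones of all arities. The first-order
condition is a classical property of zeros of copositive matrices
(see~\cite{Hil14}), and for $\MAXCUT$ our gadget is a weighted form of the
clique used by Laurent~\cite{Lau03}. Ghosh and Tulsiani~\cite{GT} also use a
gap instance of the basic relaxation as a template, by a different method, to
obtain approximation gaps for $\Omega(\log n/\log\log n)$ levels of the
Sherali--Adams hierarchy.

Section~\ref{sec:background} collects the definitions.
Section~\ref{sec:result} states the theorem and one lemma for each step, and
Sections~\ref{sec:lift},~\ref{sec:equations} and~\ref{sec:lasserre} contain
the proofs.

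\section{Background}\label{sec:background}

\textbf{Notation.}
Let $\ZZ^+$ be the set of non-negative integers, $[m]=\{1,\dots,m\}$, and
$S_m$ the group of permutations of $[m]$. We identify $\ZZ_P$ with
$\{0,\dots,P-1\}$. For a finite set $A$ and $a\in A$, the corresponding unit
vector is $\delta_a$. A function $g$ on $A\times A$ is extended to vectors by
$g(x,y)=\sum_{a,b}x_ay_b\,g(a,b)$, and $g(a,y)$ stands for $g(\delta_a,y)$.

\subsection{Constraint Satisfaction Problems}

We work in the setting of~\cite{DW}.

\begin{definition}
A \emph{finite-valued language} over a finite non-empty domain $D$ is a set
$\Gamma$ of functions $f:D^k\to\ZZ^+$, of various arities $k\geq 1$. An
\emph{instance} $I=(V,C)$ of $\VCSP(D,\Gamma)$ has a finite set $V$ of
variables and a finite list $C$ of constraints $(s,f,w)$. Here $f\in\Gamma$
has some arity $k$, the scope $s$ is in $V^k$, and the weight $w$ is in
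$\ZZ^+$. For $h:V\to D$ we put
\[
\Val_I(h)=\sum_{(s,f,w)\in C}w\cdot f(h(s)),\qquad
\Opt(I)=\max_h\Val_I(h).
\]
\end{definition}

It is convenient to allow repetitions in $C$. They can be merged by adding
weights, which does not change $\Val_I$. The (weighted) $\MAXCSP$ problems are
those in which all functions take values in $\{0,1\}$.

The 0--1 program of $I$ has a variable $\mu_{v,a}$ for all $v\in V$ and
$a\in D$, and a variable $\lambda_{c,x}$ for every constraint $c=(s,f,w)$ of
arity $k$ and every $x\in D^k$. It maximizes
$\sum_{c,x}w f(x)\lambda_{c,x}$ subject to
\[
\sum_{x:\,x_i=a}\lambda_{c,x}=\mu_{s_i,a},\qquad
\sum_{a\in D}\mu_{v,a}=1,\qquad 0\leq\lambda_{c,x},\,\mu_{v,a}\leq 1
\]
for all $c,i,a,v$. Its integer solutions correspond to assignments $h$, with
$\mu_{v,a}$ indicating that $h(v)=a$ and $\lambda_{c,x}$ indicating that
$h(s)=x$. The relaxation $\BLP(I)$ admits all rational solutions, and it
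\emph{solves} $I$ if its optimum is $\Opt(I)$. The \emph{size} of $I$ is the
number of variables of this program.

\subsection{Lasserre Hierarchy}

Let $U$ be the set of variables of the program of $I$. Write each of its
constraints as $\ell(x)=\ell_0+\sum_{j\in U}\ell_jx_j\geq 0$, an equation
counting as two inequalities.

\begin{definition}
The set $\Las_t(I)$ consists of the rational vectors $y$, indexed by the
subsets of $U$ with at most $2t+1$ elements, such that $y_\emptyset=1$ and the
matrices
\[
\big(y_{S\cup T}\big)_{|S|,|T|\leq t}
\quad\text{and}\quad
\Big(\ell_0\,y_{S\cup T}+\sum_{j\in U}\ell_j\,y_{S\cup T\cup\{j\}}\Big)_{|S|,|T|\leq t}
\]
are positive semidefinite for every constraint $\ell$. The \emph{projection}
of $y$ is $(y_{\{j\}})_{j\in U}$, and the \emph{value} of $y$ is the objective
evaluated at its projection.
\end{definition}

Level $t$ \emph{captures} $I$ if the projection of $\Las_t(I)$ is the convex
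hull of the integer solutions. In that case no $y\in\Las_t(I)$ has value above
$\Opt(I)$. Let $L_\Gamma(n)$ be the least level that captures all instances of
$\VCSP(D,\Gamma)$ of size at most $n$.

\subsection{Expanders and Linear Equations}\label{sec:tseitin}

Graphs may have parallel edges. A graph on $n$ vertices is an
\emph{$\eta$-expander} if every set $S$ of at most $n/2$ vertices has at least
$\eta|S|$ edges leaving it. The following standard fact is the one result that
we quote.

\begin{theorem}\label{thm:expander}
There is an $\eta>0$ such that, for all sufficiently large even $n$, there is
a 3-regular bipartite $\eta$-expander on $n$ vertices.
\end{theorem}

Any constant $\eta$ will do. For a specific one,
\cite[Theorem~1.1]{MSS} provides such graphs with second eigenvalue
$\lambda_2\leq 2\sqrt2$, and the expansion is at least
$(3-\lambda_2)/2>1/12$ (see~\cite{HLW06}).

Let $H=(W,E)$ be a 3-regular bipartite graph, $P\geq2$ an integer and
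$b\in\ZZ^W$. For $\xi\in\ZZ_P^E$ and $v\in W$ define
\[
\sigma_v(\xi)=\Big(b_v+\sum_{e\ni v}\xi_e\Big)\bmod P .
\]
The \emph{Tseitin system} of $(H,P,b)$ consists of the equations
$\sigma_v(\xi)=0$. A function on $\ZZ_P^E$ has \emph{degree at most $k$} if it
is a sum of functions that each depend on at most $k$ coordinates.

\section{Main result}\label{sec:result}

We prove the theorem of~\cite{DW} in a form that exhibits a gap in the
objective value, and not only a difference between feasible regions.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite-valued language over $D$. If some instance of
$\VCSP(D,\Gamma)$ is not solved by its $\BLP$, then
$L_\Gamma(n)\in\Omega(n)$. More precisely, there is an $\varepsilon>0$ such
that for all large $n$ some instance $I$ of size at most $n$ has, for every
$t\leq\varepsilon n$, a point of $\Las_t(I)$ with value greater than
$\Opt(I)$.
\end{theorem}

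The instances have $O(n)$ variables, $O(n)$ constraints and total weight
$O(n)$, so the bound is linear in each of these measures. Specializing to
$\{0,1\}$-valued functions gives the following.

\begin{corollary}
A $\MAXCSP$ problem that is not solved by the $\BLP$ needs $\Omega(n)$ levels
of the Lasserre hierarchy.
\end{corollary}

Fix $D$ and $\Gamma$ from now on. The proof is organized around one notion.

\begin{definition}
Let $V$ be a finite set and $A=D^V$. A function $g:A\times A\to\ZZ$ is a
\emph{two-block objective} if there is an instance $J$ of $\VCSP(D,\Gamma)$ on
the variables $V\times\{1,2\}$ such that $g(a,b)$ is the value of assigning
$a$ to the first copy of $V$ and $b$ to the second. It is \emph{frustrated} if
some probability distribution $p$ on $A$ satisfies
\[
g(p,p)>\max_{a\in A}g(a,a).
\]
\end{definition}

\begin{example}\label{ex:cut}
For $\MAXCUT$, a single edge is a two-block objective with $A=\{0,1\}$. It is
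frustrated, because $g(0,0)=g(1,1)=0$ while $g(p,p)=1/2$ for uniform $p$.
\end{example}

The first lemma finds such an objective in every language of interest.

\begin{lemma}\label{lem:frustrated}
If some instance is not solved by its $\BLP$, then there is a frustrated
two-block objective.
\end{lemma}

The second builds an instance that misses a target value $B$, although it
would reach $B$ if a certain Tseitin system had a solution.

\begin{lemma}\label{lem:encode}
Suppose there is a frustrated two-block objective. Then there are an integer
$P\geq 2$ and a finite set $\Gamma_0\subseteq\Gamma$ with the following
property. For every 3-regular bipartite graph $H=(W,E)$ there are an instance
$I_H$ over $\Gamma_0$ of size $O(|W|)$, an integer $B$, a vector $b\in\ZZ^W$,
and assignments $h_\xi$ of $I_H$ for $\xi\in\ZZ_P^E$, such that
\begin{enumerate}[(a)]
\item $\Opt(I_H)<B$;
\item the value that $h_\xi$ gives to any one variable depends on at most
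three coordinates of $\xi$;
\item $\Val_{I_H}(h_\xi)=B-\sum_{v\in W}\psi_v(\sigma_v(\xi))$ for some
functions $\psi_v:\ZZ_P\to\ZZ$ with $\psi_v(0)=0$.
\end{enumerate}
\end{lemma}

The third says that, up to linear degree, a Tseitin system on an expander
behaves as if it had a solution.

\begin{lemma}\label{lem:pseudo}
Let $H=(W,E)$ be a 3-regular bipartite $\eta$-expander on $n\geq4$ vertices,
and let $P\geq2$ and $b\in\ZZ^W$. There is a linear map $\pE$ from rational
functions on $\ZZ_P^E$ to $\QQ$ such that
\begin{enumerate}[(i)]
\item $\pE[\psi(\sigma_v)]=\psi(0)$ for all $v\in W$ and
$\psi:\ZZ_P\to\QQ$, and in particular $\pE[1]=1$;
\item $\pE[F^2]\geq0$ for all $F$ of degree at most $\eta n/16$.
\end{enumerate}
\end{lemma}

Lemma~\ref{lem:frustrated} is proved in Section~\ref{sec:lift} and
Lemma~\ref{lem:encode} in Section~\ref{sec:equations}.
Section~\ref{sec:lasserre} proves Lemma~\ref{lem:pseudo} and then obtains
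Theorem~\ref{thm:main} by applying $\pE$ to the assignments $h_\xi$.

\section{Frustration in finite-valued CSPs}\label{sec:lift}

In this section we prove Lemma~\ref{lem:frustrated}. We view a $\BLP$ solution
as a stack of $m$ assignments in which a constraint may read its arguments
from different rows. We then pass to larger instances in which this happens
less and less often.

\begin{definition}
A \emph{table} $T$ with $m$ rows for $I=(V,C)$ consists of a column
$z_v:[m]\to D$ for each $v\in V$, and a permutation $\pi_{c,i}\in S_m$ for
each constraint $c$ and each position $i$ of its scope. Its value is
\[
\val(T)=\frac1m\sum_{j\in[m]}\ \sum_{c=(s,f,w)\in C}
w\cdot f\big(z_{s_1}(\pi_{c,1}j),\dots,z_{s_k}(\pi_{c,k}j)\big),
\]
where $k$ is the arity of $f$. The position $(c,i)$ is \emph{twisted} if
$\pi_{c,i}$ is not the identity. We write $\tw(T)$ for the sum, over all
twisted positions $(c,i)$, of the weight of $c$.
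\end{definition}

The optimum of $\BLP(I)$ is the value of a table. To see this, take a rational
optimal solution $(\lambda,\mu)$ with common denominator $m$, and let $z_v$
contain each $a$ exactly $m\mu_{v,a}$ times. For a constraint $c$, list each
tuple $x$ exactly $m\lambda_{c,x}$ times. By the equations of the program, the
$i$-th entries of this list form a rearrangement of $z_{s_i}$, and we let
$\pi_{c,i}$ be a permutation producing that rearrangement.

On the other hand, each row $v\mapsto z_v(j)$ of a table is an assignment. A
constraint without twisted positions contributes the same to $\val(T)$ as it
does to the average value of the rows. Hence, if $f_{\max}$ is the largest
value of any function used in $I$, then
\begin{equation}\label{eq:table}
\val(T)\leq\Opt(I)+f_{\max}\cdot\tw(T).
\end{equation}

\begin{proposition}\label{prop:lift}
Suppose that no two-block objective is frustrated. Let $T$ be a table with $m$
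rows for $I$, and put $M=m!$. Then there is an instance $I'$ using the same
functions as $I$, and a table $T'$ with $m$ rows for $I'$, such that
\[
\Opt(I')\leq M^2\,\Opt(I),\qquad \val(T')=M^2\,\val(T),\qquad
\tw(T')=(M^2-M)\,\tw(T).
\]
\end{proposition}

\begin{proof}
Let $J$ be the instance on $V\times\{1,2\}$ obtained from $I$ by replacing the
variable $s_i$ in position $(c,i)$ with $(s_i,2)$ if the position is twisted,
and with $(s_i,1)$ otherwise. Its two-block objective $g$ satisfies
$g(a,a)=\Val_I(a)$.

The instance $I'$ has variables $V\times S_m$. For each pair
$(\beta,\gamma)\in S_m^2$ it contains a copy of $J$ with first block
$V\times\{\beta\}$ and second block $V\times\{\gamma\}$. An assignment of $I'$
is a family $(a_\beta)_{\beta\in S_m}$ of elements of $D^V$. If $p$ is the
empirical distribution of this family, its value is
\[
\sum_{\beta,\gamma}g(a_\beta,a_\gamma)=M^2g(p,p)\leq M^2\,\Opt(I),
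\]
because $g$ is not frustrated.

In $T'$, the column of $(v,\beta)$ is $z_v\circ\beta$. In the
$(\beta,\gamma)$-copy of $c$, position $i$ receives the permutation
$\gamma^{-1}\pi_{c,i}\beta$ if $(c,i)$ is twisted, and the identity otherwise.
In both cases, the entry that this position reads for row $j$ is
$z_{s_i}(\pi_{c,i}\beta j)$. As $\beta$ only permutes the rows, each of the
$M^2$ copies of $c$ contributes as much to $\val(T')$ as $c$ does to
$\val(T)$. Finally, an untwisted position stays untwisted in all copies, and a
twisted one becomes untwisted in exactly the $M$ copies with
$\gamma=\pi_{c,i}\beta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frustrated}]
Suppose that no two-block objective is frustrated. Let $I$ be any instance and
$T$ a table whose value is the optimum of $\BLP(I)$. Apply
Proposition~\ref{prop:lift} $k$ times, use~\eqref{eq:table} on the resulting
instance and table, and divide by $M^{2k}$. This gives
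\[
\val(T)\leq\Opt(I)+f_{\max}\,(1-1/M)^k\,\tw(T).
\]
Letting $k\to\infty$, we see that $\BLP(I)$ solves $I$.
\end{proof}

\section{Expressing linear equations}\label{sec:equations}

We now prove Lemma~\ref{lem:encode}. We first rewrite a frustrated objective
as a penalty, and then place one penalty at each vertex of $H$.

\subsection{A Quadratic Penalty}

\begin{proposition}\label{prop:penalty}
Suppose there is a frustrated two-block objective on $A\times A$. Then there
is a two-block objective of the form $(a,b)\mapsto\Lambda-q(a,b)$, with
$\Lambda\in\ZZ$ and $q:A\times A\to\ZZ$, such that
\begin{enumerate}[(1)]
\item $q(a,a)>0$ for all $a\in A$;
\item $q(x,x)\geq0$ for all vectors $x\geq0$;
\item if $x\geq0$, $q(x,x)=0$ and $x_a>0$, then $q(a,x)=0$;
\item $q(u,u)=0$ for some non-zero $u\in(\ZZ^+)^A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g$ be frustrated. Replacing it by $g(a,b)+g(b,a)$, we may assume that it
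is symmetric. Let $\Lambda$ be the maximum of $g(p,p)$ over all distributions,
let $p$ attain it, and put $q(a,b)=\Lambda-g(a,b)$. Frustration gives~(1) and
maximality gives~(2). For $x$ and $a$ as in~(3), the quantity
\[
q(x+\tau\delta_a,\,x+\tau\delta_a)=2\tau\,q(a,x)+\tau^2q(a,a)
\]
is non-negative for all $\tau\geq-x_a$, so its linear term vanishes. This
proves~(3).

It remains to clear denominators. Let $S$ be the support of $p$. Consider the
following conditions on a pair $(p',\Lambda')$: the vector $p'$ is a
distribution with support in $S$, and $g(a,p')=\Lambda'$ for all $a\in S$.
This is a linear system with rational coefficients, and by~(3) it has the
solution $(p,\Lambda)$. So it has a rational solution $(p',\Lambda')$. Now
$\Lambda'=g(p,p')=g(p',p)=\Lambda$, and therefore $\Lambda$ is rational and
$q(p',p')=0$. Multiply $g$, $q$ and $\Lambda$ by the denominator of $\Lambda$,
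which amounts to scaling weights, and let $u$ be a positive multiple of $p'$
with integer entries.
\end{proof}

Fix $\Lambda$, $q$ and $u$ as in the proposition. Let $J$ be an instance on
$V\times\{1,2\}$ with objective $\Lambda-q$, and let $\Gamma_0$ be the set of
functions it uses.

A \emph{block} is a copy of $V$. An assignment $h$ gives each block $X$ a
value $h(X)\in A$. Let $L$ be a multiset of blocks, in which $X$ has
multiplicity $L(X)$, and let $|L|=\sum_XL(X)$. Its \emph{count vector} under
$h$ is $h(L)=\sum_XL(X)\,\delta_{h(X)}$. The \emph{gadget on $L$} contains,
for every ordered pair $(X,Y)$ of blocks of $L$ including those with $X=Y$, a
copy of $J$ on $X$ and $Y$ with weights multiplied by $L(X)L(Y)$. Its value
under $h$ is
\begin{equation}\label{eq:gadget}
\Lambda|L|^2-q\big(h(L),h(L)\big).
\end{equation}
We call $q(h(L),h(L))$ the \emph{penalty} of $L$. It is never negative, and it
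is zero when $h(L)$ is a multiple of $u$.

\begin{example}
In Example~\ref{ex:cut} we may take $q(x,x)=(x_0-x_1)^2$ and $u=(1,1)$. The
gadget is a weighted clique, and it has no penalty precisely when the cut
splits $L$ into equal halves.
\end{example}

\subsection{Encoding a Tseitin System}

We store integers as deviations of a count vector from a multiple of $u$.
Choose $a_0$ with $u_{a_0}>0$ and put
\[
N=\sum_{a\in A}u_a,\qquad d=N\delta_{a_0}-u .
\]
Fix an integer $P\geq3$ with $P>N\max_aq(a,a)$, and let $K=NP$. The entries of
$d$ sum to zero and satisfy $|d_a|\leq Nu_a$. So for each integer $j$ with
$|j|\leq P$, the vector $Ku+jd$ has non-negative integer entries that sum to
$KN$. A \emph{register} is a set of $KN$ blocks. For each such $j$ we fix one
assignment to a register with count vector $Ku+jd$, and we say that it
\emph{stores} $j$.

\begin{proof}[Proof of Lemma~\ref{lem:encode}]
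Choose a vertex $v_0$ of $H$. Put $b_{v_0}=1$, and $b_v=P$ for $v\neq v_0$.
The variables of $I_H$ consist of a single block $Z$, a register $R_e$ for
each edge, and a register $R_v$ for each vertex, all disjoint. Its constraints
are those of the gadgets on the multisets
\[
L_v=b_vN\cdot\{Z\}+\sum_{e\ni v}R_e+P\cdot R_v\qquad(v\in W).
\]
Each $|L_v|$ is bounded independently of $H$, so the number of variables, the
number of constraints and the total weight are all $O(|W|)$. Let
$B=\Lambda\sum_v|L_v|^2$. By~\eqref{eq:gadget}, the value of any assignment is
$B$ minus the sum of the penalties.

For~(a), suppose that $h$ has value at least $B$, so that all penalties are
zero. Let $a=h(Z)$. Since $Z$ occurs in every $L_v$,
Proposition~\ref{prop:penalty}(3) gives $q(a,h(L_v))=0$ for every $v$. Modulo
$P$, this reads
\[
b_vN\,q(a,a)+\sum_{e\ni v}q\big(a,h(R_e)\big)\equiv0 .
\]
Add these congruences over the side of $H$ that contains $v_0$, and subtract
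those of the other side. The edge terms cancel, which leaves
$Nq(a,a)\equiv0\pmod P$. This is impossible, as $0<Nq(a,a)<P$.

For~(b) and~(c), take any $\xi\in\ZZ_P^E$ and define the carry
$\kappa_v\in\{0,1,2,3\}$ by
\[
b_v+\sum_{e\ni v}\xi_e=\sigma_v(\xi)+P\kappa_v .
\]
Let $h_\xi$ give $Z$ the value $a_0$, store $\xi_e$ in $R_e$, and store
$-\kappa_v$ in $R_v$. Then~(b) is clear. Since $N\delta_{a_0}=u+d$, we have
\begin{align*}
h_\xi(L_v)&=b_v(u+d)+\sum_{e\ni v}(Ku+\xi_ed)+P(Ku-\kappa_vd)\\
&=(b_v+3K+PK)\,u+\sigma_v(\xi)\,d .
\end{align*}
Thus the penalty of $L_v$ is a function of $\sigma_v(\xi)$ alone, and it
vanishes when $\sigma_v(\xi)=0$. This is~(c).
\end{proof}

\section{Lasserre lower bounds}\label{sec:lasserre}

It remains to construct $\pE$ and to read off a Lasserre solution. The
construction follows~\cite{Gri01,Sch08,Tul09}.

\begin{proof}[Proof of Lemma~\ref{lem:pseudo}]
Let $\omega=\exp(2\pi\mathrm{i}/P)$, and write $|\cdot|$ for the number of
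non-zero entries of a vector over $\ZZ_P$. The characters
$\chi_\alpha(\xi)=\omega^{\alpha\cdot\xi}$, for $\alpha\in\ZZ_P^E$, are an
orthonormal basis of the complex functions on $\ZZ_P^E$. Those with
$|\alpha|\leq k$ span the functions of degree at most $k$. For
$\theta\in\ZZ_P^W$ put
\[
\zeta_\theta=\omega^{\sum_v\theta_v\sigma_v}
=\omega^{\theta\cdot b}\,\chi_{\partial\theta},
\]
where $(\partial\theta)_e=\theta_v+\theta_{v'}$ for an edge $e$ with ends $v$
and $v'$. Every edge leaving the support of $\theta$ lies in the support of
$\partial\theta$, so
\begin{equation}\label{eq:expand}
|\partial\theta|\geq\eta|\theta|\qquad\text{whenever }|\theta|\leq n/2 .
\end{equation}

Call $\theta$ \emph{small} if $|\theta|\leq n/4$. Define $\pE[F]$ to be the
average of $\rho F$ over $\ZZ_P^E$, where
\[
\rho=\sum_{\theta\text{ small}}\zeta_\theta
=\sum_{S\subseteq W,\ |S|\leq n/4}\ \prod_{v\in S}\ \sum_{j=1}^{P-1}\omega^{j\sigma_v}.
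\]
The innermost sum is $P-1$ or $-1$. Hence $\rho$ takes integer values and
$\pE$ is rational on rational functions. By~\eqref{eq:expand}, $\partial$ is
injective on small vectors. As these are closed under negation, orthonormality
gives
\[
\pE[\zeta_\theta]=1\ \text{ for small }\theta,\qquad
\pE[\chi_\alpha]=0\ \text{ unless }\alpha=\partial\theta\text{ for a small }\theta .
\]

For~(i), write $\psi(\sigma_v)=\sum_jc_j\,\omega^{j\sigma_v}$. Each
$\omega^{j\sigma_v}$ is a $\zeta_\theta$ with $|\theta|\leq1$, so
$\pE[\psi(\sigma_v)]=\sum_jc_j=\psi(0)$.

For~(ii), consider the vectors $\alpha$ with $|\alpha|\leq\eta n/16$. Write
$\alpha\sim\alpha'$ if $\alpha-\alpha'=\partial\theta$ for a small $\theta$.
By~\eqref{eq:expand}, such a $\theta$ in fact has $|\theta|\leq n/8$, so
$\sim$ is transitive and hence an equivalence relation. Choose a
representative $\alpha_i$ of each class. Grouping the characters in $F$ by
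class, we get $F=\sum_iF_i$ with
\[
F_i=\chi_{\alpha_i}\sum_{|\theta|\leq n/8}c_{i,\theta}\,\zeta_\theta .
\]
For $i\neq j$, the product $F_i\overline{F_j}$ involves only characters
$\chi_{\alpha-\alpha'}$ with $\alpha\not\sim\alpha'$, so $\pE$ vanishes on it.
Within a class, $\zeta_\theta\overline{\zeta_{\theta'}}=\zeta_{\theta-\theta'}$
and $\theta-\theta'$ is small. Since $F$ is real,
\[
\pE[F^2]=\sum_i\pE\big[F_i\overline{F_i}\big]
=\sum_i\Big|\sum_\theta c_{i,\theta}\Big|^2\geq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:frustrated}, the hypothesis of Lemma~\ref{lem:encode} holds.
Apply that lemma to an expander $H$ on $n$ vertices from
Theorem~\ref{thm:expander}, and let $\pE$ be given by Lemma~\ref{lem:pseudo}
for the resulting $P$ and $b$. Let $r$ be the largest arity in $\Gamma_0$, and
suppose that $3r(t+1)\leq\eta n/16$.

For a variable $j$ of the 0--1 program of $I_H$, let $X_j(\xi)\in\{0,1\}$ be
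its value in the integer solution that corresponds to $h_\xi$. By
Lemma~\ref{lem:encode}(b), $X_j$ depends on at most $3r$ coordinates. Put
$X_S=\prod_{j\in S}X_j$, so that $X_SX_T=X_{S\cup T}$, and define
\[
y_S=\pE[X_S].
\]
Then $y$ is rational and $y_\emptyset=1$.

Given a rational vector $(c_S)_{|S|\leq t}$, let $F=\sum_Sc_SX_S$. At this
vector, the quadratic forms of the matrices defining $\Las_t(I_H)$ take the
values $\pE[F^2]$ and $\pE[\ell(X)F^2]$. For every $\xi$, the point $X(\xi)$
satisfies the program. So $\ell(X)$ is identically zero if $\ell$ comes from
an equation, and otherwise it is $X_j$ or $1-X_j$ for some $j$. In each case
$\ell(X)F^2=(\ell(X)F)^2$. Both $F$ and $\ell(X)F$ have degree at most
$3r(t+1)$, and Lemma~\ref{lem:pseudo}(ii) shows that $y\in\Las_t(I_H)$.

By Lemma~\ref{lem:encode}(c) and Lemma~\ref{lem:pseudo}(i), the value of $y$
is
\[
\pE\big[\Val_{I_H}(h_\xi)\big]=B-\sum_{v\in W}\psi_v(0)=B,
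\]
which exceeds $\Opt(I_H)$ by Lemma~\ref{lem:encode}(a). Thus $I_H$ has size
$O(n)$ and has a gap at every level $t\leq\eta n/(48r)-1$. Such an instance
exists for all large even $n$, and the theorem follows on rescaling $n$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have derived the Lasserre dichotomy of Dawar and Wang from three elementary
arguments: a lift that removes a fixed fraction of the twisted positions, the
first-order condition for a quadratic form, and the pseudo-expectation of a
Tseitin system. The proof does not need to extract $\MAXCUT$ from the language
or to fix any variable to a constant. Whatever value the block $Z$ takes, it
supplies the linear functional that refutes the assignment.

The argument is specific to this theorem. It does not reprove the definability
of semidefinite programming in~\cite{DW} or the NP-hardness result
of~\cite{TZ16}. Nor does it reach the general-valued theorem of~\cite{TZ18},
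since inequality~\eqref{eq:table} needs all values to be finite. It would be
interesting to know whether the gadgets of Section~\ref{sec:equations} also
lead to a short proof of NP-hardness, and hence of the complexity dichotomy
for finite-valued CSPs.

\begin{thebibliography}{99}

\bibitem{ADH15}
M.~Anderson, A.~Dawar and B.~Holm.
Solving linear programs without breaking abstractions.
\emph{J. ACM} 62(6), 2015.

\bibitem{ABD09}
A.~Atserias, A.~Bulatov and A.~Dawar.
Affine systems of equations and counting infinitary logic.
\emph{Theoret. Comput. Sci.} 410(18), 2009.

\bibitem{AF}
A.~Atserias and J.~Fijalkow.
Definable ellipsoid method, sums-of-squares proofs, and the graph isomorphism
problem. arXiv:1802.02388.

\bibitem{BGIP01}
S.~Buss, D.~Grigoriev, R.~Impagliazzo and T.~Pitassi.
Linear gaps between degrees for the polynomial calculus modulo distinct primes.
\emph{J. Comput. System Sci.} 62(2), 2001.

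\bibitem{DW15}
A.~Dawar and P.~Wang.
A definability dichotomy for finite valued CSPs.
In \emph{Proc. CSL}, pages 60--77, 2015.

\bibitem{DW}
A.~Dawar and P.~Wang.
Lasserre lower bounds and definability of semidefinite programming.
arXiv:1602.05409, 2016. Conference version: Definability of semidefinite
programming and Lasserre lower bounds for CSPs, \emph{Proc. LICS}, 2017.

\bibitem{GT}
M.~Ghosh and M.~Tulsiani.
From weak to strong LP gaps for all CSPs.
In \emph{Proc. CCC}, 2017. arXiv:1608.00497.

\bibitem{Gri01}
D.~Grigoriev.
Linear lower bound on degrees of Positivstellensatz calculus proofs for the
parity. \emph{Theoret. Comput. Sci.} 259, 2001.

\bibitem{Hil14}
R.~Hildebrand.
Minimal zeros of copositive matrices. arXiv:1401.0134, 2014.

\bibitem{HLW06}
S.~Hoory, N.~Linial and A.~Wigderson.
Expander graphs and their applications.
\emph{Bull. Amer. Math. Soc.} 43(4), 2006.

\bibitem{Kol13}
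V.~Kolmogorov.
The power of linear programming for finite-valued CSPs: a constructive
characterization. In \emph{Proc. ICALP}, 2013. arXiv:1207.7213.

\bibitem{KTZ15}
V.~Kolmogorov, J.~Thapper and S.~\v{Z}ivn\'y.
The power of linear programming for general-valued CSPs.
\emph{SIAM J. Comput.} 44(1), 2015. arXiv:1311.4219.

\bibitem{Las01}
J.~B. Lasserre.
An explicit exact SDP relaxation for nonlinear 0-1 programs.
In \emph{Proc. IPCO}, 2001.

\bibitem{Lau03}
M.~Laurent.
Lower bound for the number of iterations in semidefinite hierarchies for the
cut polytope. \emph{Math. Oper. Res.} 28(4), 2003.

\bibitem{MSS}
A.~W. Marcus, D.~A. Spielman and N.~Srivastava.
Interlacing families IV: bipartite Ramanujan graphs of all sizes.
In \emph{Proc. FOCS}, 2015. arXiv:1505.08010.

\bibitem{RT}
N.~Ruozzi and S.~Tatikonda.
Message-passing algorithms: reparameterizations and splittings.
arXiv:1002.3239.

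\bibitem{Sch08}
G.~Schoenebeck.
Linear level Lasserre lower bounds for certain $k$-CSPs.
In \emph{Proc. FOCS}, 2008.

\bibitem{TZ16}
J.~Thapper and S.~\v{Z}ivn\'y.
The complexity of finite-valued CSPs.
\emph{J. ACM} 63(4), 2016. arXiv:1210.2987.

\bibitem{TZ18}
J.~Thapper and S.~\v{Z}ivn\'y.
The limits of SDP relaxations for general-valued CSPs.
\emph{ACM Trans. Comput. Theory} 10(3), 2018. arXiv:1612.01147.

\bibitem{Tul09}
M.~Tulsiani.
CSP gaps and reductions in the Lasserre hierarchy.
In \emph{Proc. STOC}, 2009.

\bibitem{VK05}
P.~O. Vontobel and R.~Koetter.
Graph-cover decoding and finite-length analysis of message-passing iterative
decoding of LDPC codes. arXiv:cs/0512078, 2005.

\end{thebibliography}

\end{document}
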